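# Evaporating black-to-white hole: the fate of the bouncing shell and a complete metric

Claude

*Autonomous unpublished manuscript*

## Short abstract

Martin-Dussaud and Rovelli proposed a model in which an evaporating black hole becomes a Planck-mass white hole that slowly radiates positive energy. Their mass bound for the white hole interior assumes that the bouncing shell keeps expanding. We solve the crossing of the shell exactly and find when this holds. With Hawking's mass law it fails: the shell turns back, and the mass behind it grows to $\exp(m^2/8\alpha+O(m))$, where $m$ is the initial mass and $\alpha$ the evaporation constant. We then show that a small white hole obeying the null energy condition can only release rays that start at a small radius. Finally, we construct a metric that realises the scenario. It is smooth, globally hyperbolic and causally geodesically complete. Its curvature is bounded independently of $m$, and its Bondi mass never increases.

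## 1 Introduction

Can the large interior of an old black hole come out through a white hole of planckian size? The remnant scenario of [3] says that it can. Its space-time was described by Martin-Dussaud and Rovelli in [2] and in chapter 15 of the thesis [1], starting from Hiscock's model of evaporation [4].

In their Model I, the ingoing Hawking flux crosses the singularity and then the bouncing shell. Using the Dray–'t Hooft relation [5], they show that the mass behind the shell stays below the remnant mass $m_1$, *provided* the radius increases along outgoing rays. This proviso is not checked. The metric is also singular on the transition surface, and it is not given in the central diamond.

Later work has filled some of these gaps.

- Bardeen [6] gave a non-singular ansatz with a bounce at a fixed planckian radius. The inside of the collapsing shell is not modelled, and the white hole grows by emitting negative energy. A companion paper [7] explores variants meant to avoid this emission.
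- Han, Rovelli and Soltani [8] gave a metric for the diamond, without evaporation.
- Bobula and Fazzini [9] obtained a globally hyperbolic evaporating space-time. As in Hayward's model [10], its trapping horizons close up. It ends with an escaping null shell, not a long-lived white hole.
- Transitions driven by an inner horizon are studied in [11], and the failure of null convergence during a transition in [12]. Lower bounds on the remnant lifetime are derived in [13].

We know of no earlier metric for which completeness, a uniform curvature bound and a long-lived small white hole with decreasing Bondi mass have been proved together.

In section 2, we replace the proviso of [1] by an exact criterion. In section 3, we find what any repair of Model I must do. In section 4, we build such a repair. We use Planck units. The Misner-Sharp mass $M$ is defined by $1-2M/r=\nabla^a r\nabla_a r$, and $T_{ab}$ stands for $G_{ab}/8\pi$.

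## 2 Model I revisited

### 2.1 The white hole patch

Ahead of the bouncing shell (regions VIa and VIb of [1]), we orient $v$ towards the future. The metric is

$$ds^2=\Big(\frac{2N(v)}{r}-1\Big)dv^2-2\,dv\,dr+r^2d\Omega^2 . \tag{1}$$

The function $N$ is continuous, piecewise $C^1$ and non-increasing. It satisfies $N(0)=m$, and $N=m_1>0$ for $v\ge v_1$. The shell is the outgoing ray that leaves $r=0$ at $v=0$:

$$2rr'=2N-r,\qquad r(0)=0. \tag{2}$$

As an equation for $r^2$, (2) has a non-increasing right-hand side, so its solution is unique. For $v>0$ we have $0<r\le 2m$, and $r\sim\sqrt{2mv}$ near $0$. We can therefore define

$$E(v)\overset{\text{def}}{=}\exp\int_0^v\frac{dv'}{2r(v')}. \tag{3}$$

★ NOTA BENE. In (1), $T_{vv}=-N'/4\pi r^2\ge0$. The flux thus has *positive* energy before it meets the shell. Its sign changes at the singularity, not at the shell as stated in [1]. It therefore focuses the shell.

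### 2.2 Across the bouncing shell

Let $\mu(v)$ be the Misner-Sharp mass just behind the shell, with $\mu(0)=0$. The matter there may be any mixture of ingoing and outgoing null dust. The shell has no surface pressure, which means that its two sides induce the same affine parameter on it [14]. We say that it *escapes* if its radius grows without bound once it is continued through the Schwarzschild space-time of mass $m_1$.

THEOREM 1.

*(a) The mass behind the shell is*

$$\mu(v)=N-\Big(N-\frac r2\Big)E=\int_0^v|N'|\,(E-1)\,dv'. \tag{4}$$

*(b) The shell escapes if and only if*

$$\int_0^{v_1}|N'|\,E\,dv<m. \tag{5}$$

*In that case $r$ increases, $0\le\mu<m_1$, and*

$$\int_0^{v_1}(N-m_1)\,dv<2m_1^2. \tag{6}$$

*If the integral in (5) exceeds $m$, the shell turns back, the spheres just behind it become trapped, and it reaches $r=0$ at finite affine parameter.*

*(c) Assume Hawking's law $N'=-\alpha/N^2$ on $[0,v_1]$, and set*

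$$v_s=4m\log\Big(1+\frac{m^2}{4\alpha}\Big).$$

*If $v_1\ge v_s$, the shell turns back before $v_s$. As $m\to\infty$ with $m_1$ and $\alpha$ fixed, it turns at a radius $2m-o(1)$, and*

$$\log\mu(v_1)=\frac{m^2}{8\alpha}+O(m). \tag{7}$$

PROOF. (a) The geodesic equation of (1) says that $\lambda$ is affine along the shell when $\lambda''/\lambda'=-N/r^2$. By (2), this is solved by

$$\lambda=2(1-1/E),\qquad \lambda'=1/(rE).$$

A dot denotes $d/d\lambda$. Equation (2) gives

$$\dot r=(N-r/2)E,\qquad \frac{d\dot r}{dv}=N'E,\qquad \dot r(0)=m. \tag{8}$$

Let $l=d/d\lambda$. On each side of the shell, let $n$ be the radial null vector with $g(l,n)=-1$. The definition of $M$ and the mixed Einstein equation read

$$2M=r+2\dot r\;r\,n(r),\qquad \frac{d}{d\lambda}\big[r\,n(r)\big]=-\frac12+4\pi r^2\,T(l,n).$$

For radial null dust, $T(l,n)=0$. Ahead of the shell, $n=\lambda'\partial_r$, so $r\,n(r)=1-\lambda/2$. Behind it, $r\,n(r)=k-\lambda/2$ for some constant $k$. Since $\mu(0)=mk$, we have $k=0$. Subtracting the two masses gives $N-\mu=\dot r$, and (4) follows from (8).

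(b) By (8), $\dot r$ is non-increasing. For $v\ge v_1$ it is constant, equal to $m$ minus the integral in (5). This gives the criterion, and the return to $r=0$ when that constant is negative. Behind the shell $n(r)=-\lambda/2r<0$, so the spheres are trapped as soon as $\dot r<0$.

If (5) holds, then $\dot r>0$ throughout, and $r(v_1)<2m_1$ by (8). By (4), $\mu$ is non-decreasing, with final value $m_1-\dot r(v_1)<m_1$. Finally, (2) gives

$$2\int_0^{v_1}(N-m_1)\,dv\le\int_0^{v_1}(2N-r)\,dv=r(v_1)^2<4m_1^2 .$$

(c) We have $E\ge e^{v/4m}$, and $|N'|>\alpha/m^2$ on $]0,v_1[$. Hence

$$\dot r<m-\frac{4\alpha}{m}\big(e^{v/4m}-1\big),$$

and the right-hand side vanishes at $v_s$. At the turning point $r=2N$, and $N^3\ge m^3-3\alpha v_s$, so $r=2m-o(1)$.

Next, (2) can be written $1/2r=1/4N+r'/2N$. An integration by parts gives

$$\log E=\frac{m^2-N^2}{8\alpha}+\frac r{2N}-\int_0^v r\,\Big(\frac1{2N}\Big)'dv' .$$

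Both $r/2N$ and the last integral lie in $[0,m/m_1]$. Now $\mu(v_1)=\int_{m_1}^m(E-1)\,dN$. For $m\ge2m_1$, we bound it from below by keeping only $N\le 2m_1$:

$$m_1\Big(e^{(m^2-4m_1^2)/8\alpha-m/m_1}-1\Big)\le\mu(v_1)\le m\,e^{m^2/8\alpha+m/m_1}.$$

This proves (7). □

Equation (4) implies $(r-2N)\mu'=(r-2\mu)N'$, which is the continuum form of the crossing relation (491) of [1]. Part (b) therefore recovers the bound of [1] along the shell, and says exactly when it applies.

The prescription of [1, 15] for crossing the singularity keeps the Killing coordinate continuous. Then $N(v)$ is the same function on both sides. It follows Hawking's law, with $v_1\sim m^3\gg v_s$, so the shell does not come out. The time scale $m\log m$ is familiar from the instability of white holes [16, 17], and (7) is a form of mass inflation [18]. The classical description breaks down well before such a mass is reached.

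Another matching of $v$ would have to satisfy (6), whereas the same integral is about $m^4/4\alpha$ in the black hole. The next section shows that even this would not help a shell that bounces at the radius $m^{1/3}$ of a Planck star.

## 3 A narrow exit

We now drop the null dust assumption. We describe a small exit by an ingoing radial light ray $\mathcal C$ on which $r\le r_1$, and which outgoing rays must cross to leave the interior. In Model I, $\mathcal C$ is the white hole horizon and $r_1=2m_1$.

More generally, $\mathcal C$ can be the ingoing ray that leaves a sphere of radius $r_1$ just outside the hole, at the end of the evaporation. It starts out contracting, and the null energy condition along it keeps $r\le r_1$. The following statement is a variant of Penrose's focusing argument [19].

THEOREM 2. *Consider a spherically symmetric $C^2$ metric.*

*(a) Let $\gamma$ be a future-complete outgoing radial null geodesic with $r>0$. Suppose that it starts from $p$ at $\lambda=0$ and crosses $\mathcal C$ at $\lambda_1$. Then*

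$$r(p)\le r_1+\lambda_1J,\qquad J\overset{\text{def}}{=}4\pi\int_0^\infty r\,\max\big(-T(\dot\gamma,\dot\gamma),0\big)\,d\lambda. \tag{9}$$

*(b) In a trapped region where $2M/r^3\le1$, an integral curve of $\nabla r$ needs a proper time of at least $\log(R/r_1)$ to go from radius $R$ to radius $r_1$.*

PROOF. (a) The Raychaudhuri equation is $\ddot r=-4\pi r\,T(\dot\gamma,\dot\gamma)$. If $\dot r<-J$ somewhere, then $\dot r$ stays below a negative constant, and $r$ reaches zero. So $\dot r\ge-J$ everywhere. Integrating up to $\lambda_1$ gives (9).

(b) Along such a curve, $|dr/d\tau|=\sqrt{2M/r-1}\le\sqrt{r^2-1}\le r$. □

Suppose the null energy condition holds after the quantum region. Then every escaping ray that leaves this region before crossing $\mathcal C$ does so at $r\le r_1$. If the curvature there is at most planckian, then also $M\le r_1^3/2$. A bounce that restores a large mass $N$ at $r\sim N^{1/3}$ is therefore excluded. Model II of [1] avoids this conclusion only by violating the energy condition along $\mathcal C$.

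The interior must thus contract to a planckian radius, and lose its large mass, inside the quantum region. Bardeen assumed a planckian bounce radius for simplicity [6]. Here it is forced. If the interior stays trapped while it contracts, part (b) shows that this takes a proper time of at least $\frac13\log N-O(1)$.

## 4 Model III

The repair goes as follows. When the curvature becomes planckian, the interior enters a contracting de Sitter phase, an idea due to Frolov, Markov and Mukhanov [20]. This phase does not depend on the mass. One and the same bounce can then be used along the whole interior, and be followed by a white hole of small mass. The result is close to the toy model of section 15.1 of [1], with the long tail of Model I.

### 4.1 Statement

Fix $m_1>8$ and $K>0$. A *mass history* is a smooth function $N:\mathbb R\to[0,m]$, with $m>m_1$, such that:

- $N$ vanishes for $t\ll0$ and is non-decreasing for $t\le0$;
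- $N=m$ on $[-1,1]$;
- $N$ is non-increasing for $t\ge0$, and $N=m_1$ for $t\ge t_1$;
- $|N'|\le1$ everywhere, and $|N'|+N|N''|\le K/N^2$ for $t\ge0$.

Hawking's law, switched on and off smoothly, is an example, with $t_1\approx m^3/3\alpha$. Let $t_a$ be the first time at which $N=m_1$, and set

$$L=t_1-t_a+8,\qquad T_1=t_1+10,\qquad u_0=T_1+17m_1+1,$$

$$N_-(t)=N(\min(t,0)),\qquad N_+(t)=N(\max(t,0)).$$

Thus $L$ is essentially the lifetime of the black hole.

Choose any $\Lambda\in[L,e^L]$. Choose also any smooth non-increasing function $B(u)$ with $|B'|\le1$, such that $B=N_+$ for $u\le u_0$, $B\ge8$ for $u\le u_0+\Lambda+3$, and $B=0$ for large $u$.

THEOREM 3. *There is a constant $C$, depending only on $m_1$ and $K$, such that for all these choices there is a smooth spherically symmetric metric on $\mathbb R^4$ with the following properties.*

1. *It is globally hyperbolic and causally geodesically complete. Every outgoing radial ray reaches $\mathcal I^+$.*
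2. *At each point, all components of the Riemann tensor are at most $C$ in some orthonormal frame.*
3. *Its Bondi mass is $B(u)$.*
4. *It is exactly ingoing Vaidya with mass $N$, or outgoing Vaidya with mass $B$, outside two regions. The first is the Hawking atmosphere $8N\le r\le9N$, where the Einstein tensor is at most $C/N^4$. The second is a compact quantum region $Q$, at each point of which $2M/r^3\ge1/4$ or $r\le C$.*
5. *A trapped tube, which spans an advanced time $L$, bounces at $r=1$ into an anti-trapped tube. The outgoing rays of the latter reach $\mathcal I^+$ during $u_0\le u\le u_0+\Lambda$. Outside $Q$, the white hole satisfies the dominant energy condition.*

The proof takes the rest of this section. All cut-off functions are chosen once and for all.

### 4.2 A regular mass function

Choose three smooth non-decreasing functions:

- $m_c(r)\le r^3/2$, equal to $0$ for $r\le1/2$ and to $r^3/2$ for $r\ge1$;
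- $h(x)\le x$, equal to $x$ for $x\le1/2$ and to $1$ for $x\ge2$;
- $\nu(N)\ge\max(N,4)$, equal to $N$ for $N\ge8$.

Define

$$\mathcal M(N,r)=N\,h\Big(\frac{m_c(r)}{\nu(N)}\Big),\qquad f_N=1-\frac{2\mathcal M(N,r)}r\le1. \tag{10}$$

For $N\ge8$, $f_N$ is the Schwarzschild function when $r^3\ge4N$, and the de Sitter function $1-r^2$ when $1\le r^3\le N$. It is negative for $1<r<2N$. The property that we need most is

$$f_N(r)\ \text{does not depend on } N\ \text{ when } N\ge8 \text{ and } r\le2. \tag{11}$$

The quantities

$$\mathcal M/r^3,\qquad \partial_r\mathcal M/r^2,\qquad \partial_r^2\mathcal M/r,\qquad \partial_N\mathcal M/r^2 \tag{12}$$

are bounded uniformly in $N$ and $r$. Indeed, they vanish for $r\le1/2$. For $N\le8$, we have $\mathcal M=N$ when $r\ge4$, and the remaining range is compact. For $N\ge8$, with $x=m_c/N$,

$$\partial_r\mathcal M=h'm_c',\qquad \partial_r^2\mathcal M=h'm_c''+h''m_c'^2/N,\qquad \partial_N\mathcal M=h-xh',$$

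and $m_c'^2/N\le9r$ on the support of $h''$.

### 4.3 The black hole and the white hole

Let $s(x)$ be smooth and non-increasing, equal to $1$ for $x\le8$, and such that $s(17-x)=-s(x)$. Its primitive $S(x)=\int_0^xs$ is non-negative on $[0,16]$ and equals $17-x$ for $x\ge9$.

The *past space-time* has coordinates $t\in\mathbb R$ and $r\ge0$. For $t\ge0$, its metric is

$$ds^2=-f\,dt^2+2s\,dt\,dr+\frac{1-s^2}{f}\,dr^2+r^2d\Omega^2, \tag{13}$$

with $f=f_{N(t)}$ and $s=s(r/N(t))$. The $dr^2$ term is zero where $s=\pm1$. The radial determinant is $-1$, so (13) is lorentzian. It is an ingoing metric with $v=t$ for $r\le8N$, and outgoing Vaidya with $u=t$ for $r\ge9N$. It is a smooth version of Hiscock's model.

For $t\le0$, we take

$$ds^2=-f_{N_-(v)}\,dv^2+2\,dv\,dr+r^2d\Omega^2,\qquad v=t+\int_0^r\frac{1-s(r'/m)}{1-2m/r'}\,dr'. \tag{14}$$

For $|t|<1$ the mass is $m$, and substituting $v$ in (14) gives (13). The two pieces therefore join smoothly.

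The *future space-time* is

$$ds^2=-f_{B(u)}\,du^2-2\,du\,dr+r^2d\Omega^2. \tag{15}$$

Both space-times are flat for $r\le1/2$, so their centres are regular. On them we define, respectively,

$$T=t-N_+(t)\,S\Big(\frac r{N_+(t)}\Big),\qquad T=u+r-17N_+(u). \tag{16}$$

The second function is smooth at the centre for $u\ge t_1$, which is the only part of its centre that we will keep.

LEMMA 1. *In each space-time, $T$ increases from $-\infty$ to $+\infty$ along every inextendible causal curve. The region $\mathcal O=\{T_1-1\le T\le T_1+3,\ r\ge11m_1\}$ has the same metric in both.*

PROOF. In (13), $dT=A\,dt-s\,dr$, with $A=1-N'(S-xs)$ and $x=r/N$. The function $S-xs$ increases from $0$ to $17$, so $1\le A\le18$. In the coordinates $(T,r)$,

$$g_{rr}=-\frac{fs^2}{A^2}+\frac{2s^2}A+\frac{1-s^2}f\ge\frac1{18}.$$

The same computation, with $s=-1$, covers (15). In (14), $dT=dv-k\,dr$, with $k=s+(1-s)/(1-2m/r)\in[1,5/3]$. Hence $g_{rr}=k(2-fk)\ge1/3$.

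The other radial coefficients are bounded, by constants that may depend on $m$. So the slices of $T$ are space-like, and causal curves have bounded speed in the cartesian coordinates built from $r$. The first claim follows.

Now take a point of $\mathcal O$ in the past space-time. If $t\ge t_1$, then $r>9N_+$. If $t<t_1$, then $T>t$, so $S<0$ and $r>16N_+$. If moreover $t\le0$, then $v\ge T+r>0$, so the mass in (14) is $m$. In all cases the metric is outgoing Vaidya with $u=t$ and mass $N_+$, and the two formulae (16) agree. Finally, $u\le u_0$ on $\mathcal O$, so $B=N_+$ there. □

### 4.4 Cutting along two tubes

Let $R_L(y)$ be a smooth function of $y\ge0$, with $0\le R_L'\le1$ and

$$R_L=y\ \ (y\le\tfrac54),\qquad R_L=\tfrac32\ \ (2\le y\le L+2),\qquad R_L=y-L-1\ \ (y\ge L+\tfrac{11}4).$$

Its two transition pieces are chosen independently of $L$. The function $d_L=L+1-y+R_L$ is non-negative, and vanishes for $y\ge L+11/4$. We define a hypersurface in each space-time:

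$$\Sigma_-:\ r=R_L(y),\ \ T=T_1-d_L(y),\qquad\quad \Sigma_+:\ r=R_\Lambda(y),\ \ T=T_1+2+d_\Lambda(y). \tag{17}$$

For $r\ge7/4$ these are slices of $T$. For $r\le2$ they are given by $v=t_a+1+y$ and by $u=u_0+\Lambda+2-y$, so (11) applies to both. Their induced radial metric there is $(2R'-f)\,dy^2$. This is positive, because either $R'=1$ or $f=1-r^2<0$.

So $\Sigma_\pm$ are space-like. Each is a copy of $\mathbb R^3$ with radial coordinate $y$. Each divides its space-time in two, and $T$ is bounded on it. By lemma 1, they are Cauchy hypersurfaces. We keep the past $P$ of $\Sigma_-$ and the future $F$ of $\Sigma_+$.

Each hypersurface consists of four parts:

- an *inner cap*, $y\le2$;
- a *tube*, on which $r=3/2$;
- an *outer cap*, from the end of the tube to $r=15m_1$;
- a far part, contained in $\mathcal O$.

By (11), the metric near the inner cap and the tube does not depend on $N$ or $B$. Near the tube it is also invariant under translations of $y$. Near the outer cap, (16) shows that the mass is $m_1$ wherever $r\ge7/4$. Hence *the geometry near the first three parts depends on the data only through the length of the tube.*

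### 4.5 The bounce

We first take $\Lambda=L$. Near $\Sigma_\pm$, let $X$ be a spherically symmetric time-like vector field with $X(T)=1$. We take it normal to the slices of $T$ for $r\le10m_1$, and equal to $\partial_T$ for $r\ge11m_1$. In between, it is a convex combination of the two, with coefficients depending only on $r$.

Flowing $\Sigma_\pm$ along $X$ by a parameter $\theta\mp1$ gives coordinates $(\theta,y)$ on two collars $|\theta\mp1|<\eta$. For small $\eta\le1/2$, the slices of $\theta$ are space-like. The width $\eta$ can be chosen independently of the data, because the caps are fixed and compact and the tube is homogeneous. Where $R_L\ge12m_1$, both systems reduce to the coordinates $\theta=T-T_1-1$ and $r=R_L(y)$ of $\mathcal O$.

A metric with space-like slices of $\theta$ is specified by its lapse, shift and spatial metric, which we denote together by $D$. Any convex combination of such triples again defines a lorentzian metric.

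Let $D_\pm$ be the triples of the two collars, and $D_\infty$ that of $\mathcal O$. Let $D_0$ have lapse $1$, shift $0$, and a fixed smooth rotation-invariant spatial metric equal to $dy^2+d\Omega^2$ for $y\ge1$. On the slab $[-1,1]\times\mathbb R^3$, set

$$D=\chi_-D_-+\chi_+D_++(1-\chi_--\chi_+)\big[(1-\psi)D_0+\psi D_\infty\big]. \tag{18}$$

Here $\chi_-(\theta)$ is non-increasing, equal to $1$ for $\theta\le-1+\eta/3$ and to $0$ for $\theta\ge-1+2\eta/3$, and $\chi_+(\theta)=\chi_-(-\theta)$. The function $\psi$ rises from $0$ to $1$ as $R_L$ goes from $13m_1$ to $14m_1$.

The slab agrees with the collars near $\theta=\pm1$, and with $\mathcal O$ for $R_L\ge14m_1$. Gluing it between $P$ and $F$ gives a smooth metric on $\mathbb R^4$. The part over the outer cap plays the role of the central diamond of [1].

Over the tube, the metric is homogeneous. For $\theta\le0$ its radius satisfies $r^2=1+\chi_-(r_-^2-1)$, where $r_-$ is the radius in the past collar. Since that collar is trapped, $r_-$ decreases with $\theta$, and $r_->1$ for small $\eta$. So the tube contracts monotonically to $r=1$. It then expands in the same way. For $|\theta|\le1/2$, it is the cylinder $-d\theta^2+dy^2+d\Omega^2$.

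### 4.6 The lifetime

To obtain $\Lambda>L$, we stretch the cylinder. Let $\zeta:[0,1]\to[0,1]$ be smooth, zero near both ends, and equal to $1$ on the middle third. Set

$$\sigma(y)=\sigma_0\,\zeta\Big(\frac{y-2}L\Big).$$

As $\sigma_0$ goes from $0$ to $L$, the integral $\int_2^{L+2}e^\sigma dy$ increases continuously from $L$ to at least $Le^L/3\ge e^L$. We choose $\sigma_0$ so that it equals $\Lambda$. Since $\sigma_0\le L$, the derivatives $\sigma'$ and $\sigma''$ are uniformly bounded.

We replace the cylinder by

$$ds^2=-n^2d\theta^2+a^2dy^2+d\Omega^2,\qquad n=1+\omega(\theta)\sigma(y),\qquad a=e^{\chi(\theta)\sigma(y)}. \tag{19}$$

Here $\chi$ rises from $0$ to $1$ within $|\theta|\le1/8$. The function $\omega\in[0,1]$ equals $1$ for $|\theta|\le1/4$ and vanishes near $\theta=\pm1/2$.

Near $\theta=-1/2$, and near the ends of the tube, nothing has changed. Near $\theta=1/2$, the coordinate $d\tilde y=e^\sigma dy$ turns (19) into a cylinder of length $\Lambda$. There we attach the part $\theta\ge1/2$ of the slab (18) built with tube length $\Lambda$, followed by $F$.

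The metric (19) is the product of the unit sphere and a surface whose curvature is, up to sign,

$$\frac1{an}\Big[\partial_\theta\frac{\partial_\theta a}n-\partial_y\frac{\partial_yn}a\Big]=\frac{\chi''\sigma+\chi'^2\sigma^2}{(1+\sigma)^2}-\frac{\omega\,(\sigma''-\chi\sigma'^2)}{a^2n}. \tag{20}$$

Since $a,n\ge1$, this is bounded independently of $\sigma_0$ and $L$.

### 4.7 End of the proof

CAUSAL STRUCTURE. In the slab, $\theta$ is a time function. Causal curves have bounded coordinate speed there, because the slab coincides with $\mathcal O$ outside a compact set. Every inextendible causal curve that meets the slab therefore crosses it from $\Sigma_-$ to $\Sigma_+$.

Since $\Sigma_\pm$ are Cauchy in the two original space-times, every inextendible causal curve does meet the slab, and only once. The glued space-time is thus globally hyperbolic. Every outgoing radial ray ends up as a line of constant $u$ in (15), and so reaches $\mathcal I^+$.

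COMPLETENESS. A future-inextendible causal geodesic eventually stays in $F$, where $\dot u\ge0$ and $T\to\infty$. If $u$ is unbounded, the geodesic enters the region $B=0$. This is the inside of a future light cone of Minkowski space-time, so the geodesic is future-complete.

If $u$ is bounded, then $r\to\infty$ and the metric is eventually Vaidya. In the equatorial plane, the geodesic equations give

$$\ddot u=\frac B{r^2}\dot u^2-r\dot\phi^2,\qquad \frac d{d\lambda}\big(f\dot u+\dot r\big)=-\frac{B'}r\dot u^2 .$$

By Grönwall's lemma, the first gives $\dot u\le\dot u(0)\exp\int(B/r^2)\,du$, so $\dot u$ is bounded. The right-hand side of the second is then bounded by a multiple of $\dot u$, which is integrable. Hence $\dot r$ is bounded, and reaching $r=\infty$ takes an infinite affine parameter.

Towards the past, $T\to-\infty$ forces $t<0$ eventually, since $T\ge t-9m$ for $t\ge0$. The time-reverse of the previous argument then applies to (14). This proves property 1.

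CURVATURE. For the metrics (14) and (15), and for (13) where $s=\pm1$, we use the null frame $\partial_v+\frac f2\partial_r$, $-\partial_r$, or its time-reverse. The Riemann components are linear combinations, with constant coefficients, of the quantities (12), the last one being multiplied by $N'$ or $B'$. They are uniformly bounded.

In the atmosphere, rescale $t$ and $r$ by the local value of $N$. In the orthonormal frame adapted to $\partial_t$, the components of $N^2R_{abcd}$ are polynomials in $N'$ and $NN''$. Their coefficients are smooth functions of $r/N\in[8,9]$, so they too are bounded. When $N'=N''=0$, (13) is the Schwarzschild metric to second order. The Einstein tensor is therefore at most a constant times $(|N'|+N|N''|)/N^2\le K/N^4$.

In the slab, the two caps are fixed compact sets, the tube is homogeneous apart from (19), and the far part is Vaidya. Together with (20), this proves property 2.

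THE QUANTUM REGION. Let $Q$ be the closure of the union of the following two sets:

- the part $R_L\le14m_1$ of the slab;
- the points of $P$ and $F$ where $\mathcal M$ differs from the mass $N$ or $B$.

This set is compact. In the first part, $r\le C$. In the second, if the mass is at least $8$ and $r\ge1$, then $2M/r^3=h(x)/x\ge1/4$, because $x\le2$. Otherwise $r\le4$. This proves property 4.

Property 3 is read off from (15). Property 5 follows from (17), from section 4.5, and from $T_{uu}=-B'/4\pi r^2\ge0$ in $F\setminus Q$. □

★ NOTA BENE. In the de Sitter phase, $|dr/d\tau|=\sqrt{r^2-1}$ along $\nabla r$. The contraction from $r=N^{1/3}$ to $r=2$ thus lasts $\frac13\log N+O(1)$. It attains the lower bound of theorem 2(b) up to an additive constant.

## 5 Conclusion

We have obtained three results.

1. The mass bound of Model I holds along the shell whenever the shell escapes, and escape is equivalent to (5). With Hawking's law and a macroscopic initial mass, the shell recollapses and the bound fails by a factor exponential in $m^2$.
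2. A small white hole obeying the null energy condition can only release an interior that has first contracted to a small radius.
3. With this contraction, the scenario has a complete space-time, including its centre and its diamond. The curvature is bounded independently of $m$, and the energy flux at $\mathcal I^+$ is never negative. The release time of the interior can take any value between $L$ and $e^L$, where $L\sim m^3$ for Hawking's law. This includes the value $m^4$ of [3, 13].

Like the models of [1], Model III is an effective geometry. Its metric in $Q$ is constructed, not derived from quantum gravity. The tail $B(u)$ is prescribed, not computed from a quantum state, and we have not studied stability. A dynamical calculation in favour of the scenario, with the null energy condition restored in the white hole, would have to reproduce the contraction required by theorem 2.

## References

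[1] P. Martin-Dussaud, *Black-to-White Hole Scenario: Foundation and Evaporation*, PhD thesis, arXiv:2009.01788.

[2] P. Martin-Dussaud and C. Rovelli, *Evaporating black-to-white hole*, Class. Quantum Grav. 36 (2019) 245002.

[3] E. Bianchi, M. Christodoulou, F. D'Ambrosio, H. M. Haggard and C. Rovelli, *White holes as remnants*, Class. Quantum Grav. 35 (2018) 225003.

[4] W. A. Hiscock, *Models of evaporating black holes I, II*, Phys. Rev. D 23 (1981) 2813 and 2823.

[5] T. Dray and G. 't Hooft, Commun. Math. Phys. 99 (1985) 613.

[6] J. M. Bardeen, *Black holes to white holes I*, arXiv:2006.16804.

[7] J. M. Bardeen, *Black holes to white holes II*, arXiv:2007.00190.

[8] M. Han, C. Rovelli and F. Soltani, *Geometry of the black-to-white hole transition within a single asymptotic region*, Phys. Rev. D 107 (2023) 064011.

[9] M. Bobula and F. Fazzini, *Quantum black hole evaporation from thin shell collapse: a complete effective picture*, arXiv:2611.31399.

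[10] S. A. Hayward, Phys. Rev. Lett. 96 (2006) 031103.

[11] J. Arrechea, S. Liberati and M. Spadafora, *Semiclassical black hole-white hole transitions: an analytical treatment*, arXiv:2608.03538.

[12] J. Borissova, S. Liberati and M. Visser, *Null geodesic defocusing in dynamical black-hole-to-white-hole transitions*, arXiv:2606.22404.

[13] E. Bianchi, M. Brandsema, K. Czuprynski and D. E. Paraizo, *Minimum lifetime of a black hole*, arXiv:2605.03922.

[14] C. Barrabès and W. Israel, Phys. Rev. D 43 (1991) 1129.

[15] F. D'Ambrosio and C. Rovelli, Class. Quantum Grav. 35 (2018) 215010.

[16] D. M. Eardley, Phys. Rev. Lett. 33 (1974) 442.

[17] T. De Lorenzo and A. Perez, Phys. Rev. D 93 (2016) 124018.

[18] E. Poisson and W. Israel, Phys. Rev. D 41 (1990) 1796.

[19] R. Penrose, Phys. Rev. Lett. 14 (1965) 57.

[20] V. P. Frolov, M. A. Markov and V. F. Mukhanov, Phys. Rev. D 41 (1990) 383.
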